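\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Zbar}{\overline{\Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\rhobar}{\bar\rho}
\newcommand{\ur}{\mathrm{ur}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rH}{H}

\title[Unramified Galois representations and weight $1$]{Unramified Galois representations of any dimension and Hecke algebras of weight $1$}
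\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We define a $p$-adic Hecke algebra of weight $1$ for $\GL_n$ over a CM field. Under the usual residual hypotheses, we prove that it is the universal ring for conjugate self-dual deformations unramified above $p$. The isomorphism is integral, so it covers representations with no lift to characteristic $0$. Nothing is assumed about the eigenvalues of Frobenius at $p$ or the ramification of $p$. The Hecke algebra is defined by an $n$-fold version of doubling, and the proof of automorphy rests on the weak functoriality of big Cohen--Macaulay algebras.

\noindent MSC: 11F80 (primary); 11F33, 11F55, 13D22

\noindent Keywords: weight one, Galois deformation rings, Hida theory, big Cohen--Macaulay algebras
\end{abstract}

\maketitle

\section{Introduction}

The Galois representation of a modular form of weight $1$ and level prime to $p$ is unramified at $p$, even when the form exists only with torsion coefficients. Over totally real fields this was proved for eigenforms by Dimitrov and Wiese \cite{DW} (see also \cite{ERX}), and for the cuspidal Hecke algebra by Deo, Dimitrov and Wiese \cite{DDW}. Over $\Q$, Calegari and Geraghty \cite{CG} obtained the converse: the weight $1$ Hecke algebra is a universal ring for deformations unramified at $p$.

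In dimension $n\ge3$ even the statement of such a correspondence is a problem. A representation unramified above $p$ has all its Hodge--Tate weights equal, whereas the weights seen by the coherent cohomology of unitary Shimura varieties have multiplicity at most $2$. The archimedean representations that one needs are the degenerate limits of discrete series, which occur on non-algebraic manifolds \cite{Car}.

In this article we formulate the correspondence in every dimension and prove both directions. For $\GL_2$, a form of weight $1$ appears twice among ordinary forms, so that $U_p$ satisfies no linear relation over the other Hecke operators. We take the analogous property as a definition.

Let $F$ be an imaginary CM field with maximal totally real subfield $F^+$ and complex conjugation $c$, and let $n\geq2$. Let $S$ be a finite set of finite places of $F^+$, all split in $F$, which contains those above $p$. Choose one place of $F$ over each place of $F^+$ above $p$, and call the resulting set $\Sigma$. Let $\cO$ be the ring of integers of a sufficiently large finite extension of $\Q_p$, with residue field $k$.

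Given $\rhobar:G_F\to\GL_n(k)$, consider the ordinary cuspidal representations $\pi$ of $\GL_n(\mathbb A_F)$, of any regular weight and unramified outside $S$, whose Galois representation $\rho_\pi$ lifts $\rhobar$ and satisfies $\rho_\pi^c\simeq\rho_\pi^\vee$. Let $\T'$ be the $p$-adic algebra generated on these by the Hecke operators outside $S$ and the diamond operators $\langle u\rangle_v$ for $v\in\Sigma$. Put $\T=\T'[U_v,\ v\in\Sigma]$ (see \S\ref{ss:hecke}). Let $J_v\subset\T'$ be the closed ideal generated by the elements $\langle u\rangle_v-1$ and by the coefficients of all relations
\[
a_0+a_1U_v+\dots+a_{n-1}U_v^{n-1}=0\qquad(a_i\in\T').
\]
The \emph{Hecke algebra of weight $1$} is
\[
\T^{(1)}=\T'/J,\qquad J=\textstyle\sum_{v\in\Sigma}J_v .
\]
Its definition involves only Hecke eigenvalues of classical automorphic forms.

\begin{thm}\label{thm:main}
Assume that $p\ge2(n+1)$ and $\zeta_p\notin F$. Let $\rhobar$ be the reduction of $\rho_{\pi_0}$, where $\pi_0$ is ordinary in the sense of \S\ref{ss:ord}, of any weight and level. Assume that $\rhobar$ is unramified outside $S$ and that $\rhobar|_{G_{F(\zeta_p)}}$ is absolutely irreducible.
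\begin{enumerate}[(a)]
\item For $v\in\Sigma$, the representation $\rhobar$ is unramified at $v$ if and only if $J_v\ne\T'$.
\item Suppose that $\rhobar$ is unramified above $p$. Let $R^\ur$ be the universal ring for its conjugate self-dual deformations which are unramified outside $S$ and above $p$. Then
\[
R^\ur\overset{\sim}{\longrightarrow}\T^{(1)}.
\]
Moreover, if $P_v$ is the characteristic polynomial of $\Frob_v$ in the universal deformation, then $X_v\mapsto U_v$ gives an isomorphism
\[
R^\ur[X_v,\ v\in\Sigma]/(P_v(X_v),\ v\in\Sigma)\overset{\sim}{\longrightarrow}\T/J\T .
\]
\end{enumerate}
\end{thm}

Thus a deformation of $\rhobar$ to any Artinian ring is unramified above $p$ exactly when it comes from a system of Hecke eigenvalues of weight $1$. No auxiliary prime is added to the level. The matrix $\rhobar(\Frob_v)$ may be scalar, and $F_v$ may be any $p$-adic field.

When $\rhobar(\Frob_v)$ has distinct eigenvalues, part (a) is essentially the companion forms theorem of Gee and Geraghty \cite{GG}. Allen and Calegari \cite{AC} used ordinary automorphy lifting to prove that unramified deformation rings are finite, an argument which is insensitive to nilpotent elements. The published results of the type of part (b) that we know of concern $\GL_2$ over $\Q$. There $J$ is the doubling ideal of Wiese \cite{Wie} and of \cite{CG}, and under the hypotheses of \cite{CG} it cuts out the Hecke algebra of Katz forms of weight $1$.

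One direction needs no hypothesis on $p$ or on $\rhobar$. It extends to dimension $n$ the doubling arguments of \cite{Wie,DW,CG} and, for determinants, of Calegari and Specter \cite{CS}.

\begin{thm}[Unramifiedness]\label{thm:unr}
Define $\T'$, $U_v$ and $J_v$ from an arbitrary set of ordinary representations unramified outside $S$, and let $D$ be the associated $\T'$-valued determinant of $G_F$. Then $D$ modulo $J_v$ is unramified at $v$ and $v^c$. Moreover $U_v$ is a root of a monic polynomial of degree $n$ over $\T'$, and every such polynomial is congruent modulo $J_v$ to the characteristic polynomial of $\Frob_v$.
\end{thm}

The difficulty lies in the converse. Automorphy lifting theorems identify the ordinary deformation ring with Hida's Hecke algebra only up to nilpotent elements. This is not enough, because $R^\ur$ can be Artinian. For $n=2$, the nilpotents are removed in \cite{CG} by Snowden's theorem \cite{Sno} that the local ordinary ring, with a Frobenius eigenvalue adjoined, is Cohen--Macaulay. No such theorem is known for general $n$, and Vilonen and Xue \cite{VX} showed that the geometric statement behind Snowden's method fails for $n=6$.

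We therefore allow the ordinary deformation ring to have nilpotents, and prove that they vanish on the unramified locus. They are supported on embedded components, so they die in a big Cohen--Macaulay algebra over the local ordinary ring. By a theorem of Andr\'e \cite{And}, this algebra maps to a big Cohen--Macaulay algebra over the local unramified ring. A computation with the eigenvalues of a generic matrix then shows that nothing is lost in the second algebra. This pattern of argument is due to Hochster and Huneke \cite{HH}, who used it to prove the vanishing of maps of Tor (see \cite{HM} for mixed characteristic). What is new here is its use in automorphy lifting.

\subsection*{Further directions}
Our Hecke algebra is defined one prime at a time. We do not construct a model of it over $\Z$, and we do not prove that its points in characteristic $0$ have algebraic eigenvalues. So we obtain no new case of the conjectures of Artin or of Fontaine and Mazur. In the situation of Theorem~\ref{thm:main}, the unramified Fontaine--Mazur conjecture becomes a question about $\T^{(1)}[1/p]$. We also do not treat the higher coherent cohomology of Hilbert modular varieties, which was proposed in \cite{DW} as the route to an $R=\T$ theorem. The present method does not use it.

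\section{Hecke algebras of weight $1$}

In this section we make the definitions precise and prove Theorem~\ref{thm:unr}.

Put $d=[F^+:\Q]$, let $\varpi$ be a uniformiser of $\cO\subset\Zbar_p$, and fix an isomorphism $\iota:\Qbar_p\simeq\mathbb C$. For a place $v$ of $F$, let $G_v\supset I_v$ be the decomposition and inertia groups and let $\varpi_v\in\cO_v$ be a uniformiser. Frobenius elements are geometric. We identify characters of $G_v$ and of $F_v^\times$ by class field theory, and choose $\Frob_v\in G_v$ corresponding to $\varpi_v$. The cyclotomic character has Hodge--Tate weight $-1$.

\subsection{Ordinary representations}\label{ss:ord}

All automorphic representations $\pi$ in this article are regular algebraic cuspidal representations of $\GL_n(\mathbb A_F)$ with $\pi^c\simeq\pi^\vee\otimes|\det|^{n-1}$. Let $\rho_\pi:G_F\to\GL_n(\Qbar_p)$ be the associated representation, normalised as in \cite[Theorem~2.1.1]{BLGGT}. It satisfies $\rho_\pi^c\simeq\rho_\pi^\vee$, it is totally odd, and it is compatible with the local Langlands correspondence. Its Hodge--Tate weights $h_{\tau,1}<\dots<h_{\tau,n}$, for $\tau:F\to\Qbar_p$, are determined by the infinitesimal character of $\pi_\infty$.

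One calls $\pi$ \emph{ordinary} if, for each $v\mid p$, the representation $\pi_v$ is a subquotient of the normalised induction of characters $\chi_1,\dots,\chi_n$ such that the characters
\[
\psi_{\pi,v,i}(x)=\iota^{-1}\big(\chi_i(x)|x|^{(1-n)/2}\big)\prod_{\tau:F_v\to\Qbar_p}\tau(x)^{-h_{\tau,i}}
\]
take values in $\Zbar_p^\times$. This condition determines the order of the $\chi_i$. In this case $\rho_\pi|_{G_v}$ has a stable flag with graded pieces $\psi_{\pi,v,1},\dots,\psi_{\pi,v,n}$, the first being a subrepresentation (see \cite{Ger} and \cite[\S2]{Th15}). The number $\psi_{\pi,v,1}(\varpi_v)$ is the eigenvalue of Hida's first normalised $U$-operator on the ordinary line of $\pi_v$.

\subsection{The Hecke algebras}\label{ss:hecke}

Let $\Pi$ be a set of ordinary representations unramified outside $S$. For $\pi\in\Pi$, choose a finite extension $\cO_\pi\subset\Zbar_p$ of $\cO$ over which $\rho_\pi$ and the $\psi_{\pi,v,i}$ are defined. For $v\in\Sigma$ and $u\in\cO_v^\times$, define elements of the compact ring $\prod_\pi\cO_\pi$ by
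\[
\langle u\rangle_v=(\psi_{\pi,v,1}(u))_\pi,\qquad U_v=(\psi_{\pi,v,1}(\varpi_v))_\pi .
\]
Let $\T'$ be the closed $\cO$-subalgebra generated by the $\langle u\rangle_v$ and by the eigenvalues of the spherical Hecke operators outside $S$. Define $\T$, $J_v$ and $\T^{(1)}$ as in the introduction. In Theorem~\ref{thm:main}, $\Pi$ consists of all ordinary $\pi$ unramified outside $S$ for which $\rho_\pi$ reduces to $\rhobar$.

The $\rho_\pi$ define an $n$-dimensional determinant $D$ of $G_F$ in the sense of Chenevier \cite{Che}. By the Chebotarev density theorem and \cite[Corollary~1.14]{Che}, it takes values in $\T'$. We call a determinant unramified at $v$ if $\sigma-1$ lies in its kernel for all $\sigma\in I_v$.

\subsection{Unramifiedness}

\begin{proof}[Proof of Theorem~\ref{thm:unr}]
Let $\sigma\in I_v$ and put $\langle\sigma\rangle=(\psi_{\pi,v,1}(\sigma))_\pi\in\T'$. Take $g_1,\dots,g_s\in G_F$ and variables $t_1,\dots,t_s$. With $y=\sum t_ig_i$, set
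\[
P_y(X)=D\big(X-\Frob_v\cdot(1+y(\sigma-\langle\sigma\rangle))\big)\in\T'[t_1,\dots,t_s][X].
\]
This polynomial is monic of degree $n$. In each $\rho_\pi$, the element $\sigma-\langle\sigma\rangle$ kills the first line of the ordinary flag, and $\Frob_v$ acts on this line by the $\pi$-component of $U_v$. Hence $P_y(U_v)=0$. Taking $y=0$, we see that $U_v$ is a root of the characteristic polynomial $P_0$ of $\Frob_v$.

The difference $P_y-P_0$ has degree less than $n$ in $X$ and vanishes at $U_v$. Considering each monomial in the $t_i$ separately, we find that all its coefficients lie in $J_v$. Now put $X=0$. Since $D(\Frob_v)$ is a unit and $\langle\sigma\rangle\equiv1$, we get
\[
D(1+y(\sigma-1))\equiv1\pmod{J_v}.
\]
Every element of the group algebra of $G_F$ over a commutative $\T'/J_v$-algebra is a specialisation of some such $y$. So $\sigma-1$ is in the kernel of $D$ modulo $J_v$, by \cite[Lemma~1.19]{Che}. Unramifiedness at $v^c$ follows from $\rho_\pi^c\simeq\rho_\pi^\vee$. Finally, two monic polynomials of degree $n$ which vanish at $U_v$ are congruent modulo $J_v$ by the definition of $J_v$.
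\end{proof}

\section{Big Cohen--Macaulay algebras}\label{sec:CM}

This section contains the commutative algebra needed for the converse. A \emph{big Cohen--Macaulay algebra} over a Noetherian local ring $(V,\fm)$ is a $V$-algebra $B$ such that $B\ne\fm B$ and every system of parameters of $V$ is a regular sequence on $B$.

\subsection{Embedded components}

We use the following theorem \cite[Theorem~1.2.1]{And}. (If regularity is known for one system of parameters, it holds for all after adic completion, by \cite[Corollary~8.5.3]{BH}.)

\begin{thm}[Andr\'e]\label{thm:andre}
Let $V\to W$ be a local homomorphism of complete Noetherian local domains. There are big Cohen--Macaulay algebras $B$ over $V$ and $C$ over $W$, and a homomorphism of $V$-algebras $B\to C$.
\end{thm}

\begin{lemma}\label{lem:colon}
In this situation, let $f_1,\dots,f_r\in\fm_V$ be such that $R=V/(f_1,\dots,f_r)$ has dimension $\dim V-r$. If $a\in R$ is zero in $R_\fP$ for every minimal prime $\fP$ of $R$, then $a$ maps to zero in $C/(f_1,\dots,f_r)C$.
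\end{lemma}

\begin{proof}
By prime avoidance, $ba=0$ for some $b\in R$ lying in no minimal prime. We may assume that $b$ is not a unit. Then $\dim R/b=\dim R-1$. Lift $a$ and $b$ to $V$. The sequence $f_1,\dots,f_r,b$ is part of a system of parameters, so it is regular on $B$. Therefore $a\in(f_1,\dots,f_r)B$, and it remains to apply $B\to C$.
\end{proof}

\subsection{Eigenvalues of a generic matrix}

Let $v$ run over a non-empty finite set, and let $\varphi_v\in\GL_n(\cO)$ be matrices whose reductions have all their eigenvalues in $k$. Let $Q$ be a power series ring over $\cO$ whose variables include the entries of $n\times n$ matrices $Y_v$. Put
\begin{equation}\label{eq:A}
P_v(X)=\det(X-\varphi_v-Y_v),\qquad A=Q[(X_v)_v]/(P_v(X_v))_v .
\end{equation}
The ring $A$ is finite free over $Q$. It is a product of local rings $A_\alpha$, where $\alpha=(\alpha_v)_v$ and $\alpha_v\in k$ is an eigenvalue of $\varphi_v$ modulo $\varpi$.

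\begin{prop}\label{prop:pure}
Let $C$ be an $A_\alpha$-algebra which is big Cohen--Macaulay over $Q$. Then $A_\alpha/IA_\alpha\to C/IC$ is injective for every ideal $I$ of $Q$.
\end{prop}

\begin{proof}
We begin with $I=\fm_Q$. Let $m_v$ be the multiplicity of $\alpha_v$ as a root of $P_v$ modulo $\fm_Q$, and put $u_v=X_v-\alpha_v\in A_\alpha/\varpi$. Then
\[
A_\alpha/\fm_QA_\alpha=k[(u_v)_v]/(u_v^{m_v})_v .
\]
Every non-zero ideal of this ring contains $s=\prod_vu_v^{m_v-1}$. So we must show that $s$ is non-zero in $C/\fm_QC$.

After conjugation, which is a linear change of the variables $Y_v$, we may assume that $\varphi_v$ modulo $\varpi$ is in Jordan form, with the blocks for $\alpha_v$ in the first $m_v$ rows. From $Y_v$ select the entry $(m_v,1)$, and those entries $(i,i+1)$ with $i<m_v$ at which the Jordan form has a zero. Let $y_1,\dots,y_t$ be the selected variables for all $v$ together. Let $C'$ be the quotient of $C$ by $\varpi$ and by all the other variables of $Q$. The sequence $y_1,\dots,y_t$ is regular on $C'$.

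Over $C'$ the matrix $\varphi_v+Y_v$ has two diagonal blocks. The first is $\alpha_v$ plus a cyclic matrix of size $m_v$. The second is constant and does not have the eigenvalue $\alpha_v$, so its characteristic polynomial evaluated at $X_v$ is a unit. The equation $P_v(X_v)=0$ therefore says that $u_v^{m_v}$ is the product of the variables selected from $Y_v$. Hence
\[
\prod_vu_v^{m_v}=y_1\cdots y_t\quad\text{in }C'.
\]
Let $q\ge n$ be a power of $p$. Since $m_v(q-1)\ge(m_v-1)q$, the element $(y_1\cdots y_t)^{q-1}$ is a multiple of $s^q$. If $s$ were in $(y_1,\dots,y_t)C'$, then, as $C'$ has characteristic $p$, we would have
\[
(y_1\cdots y_t)^{q-1}\in(y_1^q,\dots,y_t^q)C'.
\]
For a regular sequence this implies $1\in(y_1,\dots,y_t)C'$, contradicting $C\ne\fm_QC$.

Next, $A_\alpha$ is flat over $Q$, and the Koszul complex shows that $\mathrm{Tor}_1^Q(C,k)=0$. By induction on the length, $A_\alpha\otimes_QN\to C\otimes_QN$ is injective for every $Q$-module $N$ of finite length. For general $I$, apply this to $N=Q/(I+\fm_Q^j)$ for all $j$ and use Krull's intersection theorem.
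\end{proof}

\section{Galois representations}

From now on the hypotheses of Theorem~\ref{thm:main} are in force. We first recall the global results that we need. We then choose a component of the local ordinary deformation space through the unramified representations, and show that the corresponding global ring satisfies the hypotheses of Lemma~\ref{lem:colon}.

\subsection{Deformation rings}\label{ss:def}

Let $\cG_n=(\GL_n\times\GL_1)\rtimes\Z/2$ be the group of \cite[\S2.1]{CHT}, and let $\delta$ be the quadratic character of $F/F^+$. Each $\rho_\pi$ extends to a homomorphism $G_{F^+}\to\cG_n(\Qbar_p)$ with multiplier $\delta$. We take $\cO$ large enough that the extension of $\rho_{\pi_0}$ and the characters $\psi_{\pi_0,v,i}$ are defined over $\cO$, and that $k$ contains the eigenvalues of all elements of $\rhobar(G_F)$.

Let $\bar r:G_{F^+,S}\to\cG_n(k)$ be the resulting extension of $\rhobar$. Here $G_{F^+,S}$ is the Galois group over $F^+$ of the maximal extension of $F$ unramified outside $S$. A \emph{conjugate self-dual deformation} of $\rhobar$ is a deformation of $\bar r$ with multiplier $\delta$. Let $R_S$ be the universal ring for these. It is topologically generated by traces of elements of $G_F$ \cite[Lemma~2.1.12]{CHT}, and $R^\ur$ is a quotient of it.

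An extension of $\rhobar$ to $\cG_n(\overline\F_p)$ with multiplier $\delta$ is unique up to conjugation. So each $\pi\in\Pi$ gives a point of $R_S$, and we obtain a surjection
\begin{equation}\label{eq:H}
H=R_S\Big[\!\Big[\prod_{v\in\Sigma}\cO_v^\times\Big]\!\Big][X_v,\ v\in\Sigma]\longrightarrow\T,\qquad [u]\mapsto\langle u\rangle_v,\quad X_v\mapsto U_v .
\end{equation}

Let $R^\square$ be the deformation ring framed at the places of $S$. Then $R^\square\simeq R_S[[z]]$, where $z$ is a set of $n^2|S|$ variables. Let $R_p$ be the completed tensor product of the universal lifting rings of the $\rhobar|_{G_v}$ for $v\in\Sigma$. There is a presentation
\begin{equation}\label{eq:pres}
R^\square=R_p[[x_1,\dots,x_g]]/(f_1,\dots,f_r),\qquad g-r\ge n^2(|S|-|\Sigma|)-d\,\tfrac{n(n-1)}2 .
\end{equation}
Indeed, our hypotheses imply $\rH^0(G_{F^+,S},\ad\bar r(1))=0$. So by \cite[Corollary~2.2.12 and Lemma~2.3.4]{CHT}, $R^\square$ has a presentation over the completed tensor product of the lifting rings at all places of $S$ in which the number of variables minus the number of relations is at least $-dn(n-1)/2$. At a place not above $p$, the local Euler characteristic formula gives a presentation of the lifting ring over $\cO$ in which this difference is $n^2$. We abbreviate the sequences in \eqref{eq:pres} to $x$ and $f$.

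\subsection{Ordinarity}

We say that a representation of $G_v$ over $\Qbar_p$ is \emph{ordinary of regular weight} if it has a stable flag whose $i$-th graded piece agrees on an open subgroup of $\cO_v^\times$ with $\prod_\tau\tau^{-h_{\tau,i}}$, where $h_{\tau,1}<\dots<h_{\tau,n}$ are integers. The group $\rhobar(G_{F(\zeta_p)})$ is adequate by the appendix to \cite{Th12}, so the following known results apply.

\begin{thm}[Geraghty, Thorne, Allen]\label{thm:known}\leavevmode
\begin{enumerate}[(a)]
\item Let $r:G_{F^+,S}\to\cG_n(\Zbar_p)$ be a lift of $\bar r$ with multiplier $\delta$ which is ordinary of regular weight at every $v\in\Sigma$. Then $r|_{G_F}\simeq\rho_\pi$ for some $\pi\in\Pi$.
\item For such an $r$ one has $\rH^1_g(G_{F^+,S},\ad r)=0$. In other words, every first order deformation of $r$ which is de Rham above $p$ is trivial.
\item There is a finite soluble CM extension $L/F$ such that $\rhobar|_{G_L}$ is absolutely irreducible and trivial at the places above $S$, and such that the ring $R_L$ described below is finite over $\Lambda_L$. The completions of $L$ above $S$ can be made to contain any prescribed finite extensions.
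\end{enumerate}
\end{thm}

In (c), let $w$ run over the places of $L$ above $\Sigma$. The ring $\Lambda_L$ classifies $n$-tuples of residually trivial characters of each $\cO_w^\times$. The $\Lambda_L$-algebra $R_L$ classifies deformations of $\bar r|_{G_{L^+}}$ with multiplier $\delta$ which satisfy the following conditions.
\begin{itemize}
\item They are unramified outside $S$.
\item At the places above $S$ not dividing $p$, inertia has characteristic polynomial $(X-1)^n$.
\item At each $w$ they factor through Geraghty's ordinary lifting ring. The $\Qbar_p$-points of this ring are the lifts which have a stable flag with the given characters of inertia as graded pieces.
\end{itemize}

Part (a) is \cite[Theorem~2.4.1]{BLGGT}, and part (b) is \cite[Theorem~A]{All}. Part (c) is \cite[Corollary~8.7]{Th12}, applied after the twist and base change made in the proof of \cite[Theorem~10.2]{Th12}; see also the correction in \cite[\S7]{Th17}. We take $[L_w:\Q_p]>n(n-1)/2+1$, so that the variants of the ordinary lifting ring in the literature coincide, by \cite[Proposition~3.14]{Th15}.

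\subsection{A local component}\label{ss:local}

Fix a non-empty set $\Sigma_1\subset\Sigma$ of places at which $\rhobar$ is unramified. Let $Q_0$ be the quotient of $R_p$ classifying the lifts which are unramified for $v\in\Sigma_1$ and equal to $\rho_{\pi_0}|_{G_v}$ for $v\notin\Sigma_1$. Then $Q_0=\cO[[Y_v,\ v\in\Sigma_1]]$, where $\Frob_v$ acts by $\varphi_v+Y_v$ for a fixed lift $\varphi_v$ of $\rhobar(\Frob_v)$. Let $P_v$ be the characteristic polynomial of this matrix.

Let $W_0$ be obtained from $Q_0$ by adjoining all roots of the $P_v$ inside an algebraic closure of its fraction field. This is a complete local domain, finite over $Q_0$, with residue field $k$. For each $v\in\Sigma_1$, fix an eigenvalue $\alpha_v$ of $\rhobar(\Frob_v)$. Number the roots $a_{v,1},\dots,a_{v,n}\in W_0$ of $P_v$ so that $a_{v,1}$ reduces to $\alpha_v$. These roots are distinct, because the discriminant of a generic matrix is non-zero.

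Define characters $\theta_{v,i}:G_v\to W_0^\times$ as follows. For $v\in\Sigma_1$, let $\theta_{v,i}$ be unramified with $\theta_{v,i}(\Frob_v)=a_{v,i}$. For $v\notin\Sigma_1$, let $\theta_{v,i}=\psi_{\pi_0,v,i}$. Let $\cR$ be the $R_p$-algebra classifying, for all $v\in\Sigma$, a lift $\rho_v$ of $\rhobar|_{G_v}$ together with lifts $\psi_{v,i}$ of the reductions of the $\theta_{v,i}$. These data give a homomorphism $\cR\to W_0$. We call a point of $\cR$ \emph{triangular} if each $\rho_v$ has a stable flag with graded pieces $\psi_{v,1},\dots,\psi_{v,n}$.

\begin{prop}\label{prop:local}
The map $\cR\to W_0$ factors through a quotient $R^\triangle$ of $\cR$ with the following properties.
\begin{enumerate}[(a)]
\item It is an $\cO$-flat domain of dimension at least $1+n^2|\Sigma|+dn(n+1)/2$.
\item Its $\Qbar_p$-points are triangular. So are its points with values in $\Qbar_p[\epsilon]/(\epsilon^2)$ at which $\psi_{v,1},\dots,\psi_{v,n}$ are distinct modulo $\epsilon$ for every $v$.
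\item It is finite over $R_p$.
\end{enumerate}
\end{prop}

\begin{proof}
Following \cite[\S3]{Ger}, let $Z\to\Spec\cR$ be the projective scheme of stable flags with graded pieces $\psi_{v,i}$. Let $\Omega\subset\Spec\cR$ be the open set where $\psi_{v,1},\dots,\psi_{v,n}$ are distinct for every $v$. Over any local ring mapping to $\Omega$, there is no non-zero homomorphism $\psi_{v,i}\to\psi_{v,j}$ for $i\ne j$. So the flags are unique when they exist. Thus over $\Omega$ the map from $Z$ is a proper monomorphism, that is, a closed immersion.

Choose a maximal ideal $y$ of the Jacobson domain $W_0[1/p]$ containing no difference $a_{v,i}-a_{v,j}$ with $i\ne j$. Over $(W_0)_y$ the matrices $\varphi_v+Y_v$ are diagonalisable. Their eigenlines, together with the ordinary flags of $\rho_{\pi_0}$, give a point $\xi\in Z$ above $\Omega$ and a local homomorphism $\cO_{Z,\xi}\to(W_0)_y$.

The residue field of $\xi$ is a finite extension of $\Q_p$. The completion of $\cO_{Z,\xi}$ classifies lifts of the representations and flags at $\xi$ (see \cite[\S3.2]{Ger}). Let $\fb_v$ be the $G_v$-module of endomorphisms preserving the flag at $v$. By obstruction theory, this completion has a presentation with
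\[
\sum_v\Big(\tfrac{n(n-1)}2+\dim \mathrm Z^1(G_v,\fb_v)\Big)\ \text{ variables and at most }\ \sum_v\dim\rH^2(G_v,\fb_v)\ \text{ relations}.
\]
The Euler characteristic formula gives $\dim\mathrm Z^1-\dim\rH^2=(1+[F_v:\Q_p])\,n(n+1)/2$. Hence every irreducible component of $\Spec\cO_{Z,\xi}$ has dimension at least $n^2|\Sigma|+dn(n+1)/2$.

Choose a minimal prime $\mathfrak q$ of $\cO_{Z,\xi}$ in the kernel of the map to $(W_0)_y$. Let $R^\triangle$ be the image of $\cR$ in $\cO_{Z,\xi}/\mathfrak q$. Then $\cR\to W_0$ factors through $R^\triangle$. As $\xi$ lies above $\Omega$, the domain $\cO_{Z,\xi}/\mathfrak q$ is the localisation of $R^\triangle$ at a prime not containing $p$. This proves (a).

By construction $\Spec R^\triangle$ lies in the scheme-theoretic image of $Z$. The map from $Z$ to this image is surjective, and it is an isomorphism over $\Omega$. This proves (b). Finally, $\psi_{v,i}(\gamma)$ is a root of the characteristic polynomial of $\rho_v(\gamma)$ at every $\Qbar_p$-point of $R^\triangle$, hence in $R^\triangle$. Finitely many such elements generate $\cR$ topologically over $R_p$, which proves (c).
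\end{proof}

\subsection{The global ring}

Using \eqref{eq:pres}, put
\[
V=R^\triangle[[x]],\qquad R=V/(f)=R^\square\otimes_{R_p}R^\triangle .
\]
We call a $\Qbar_p$-point of $R$ \emph{automorphic} if its Galois representation is $\rho_\pi$ for some $\pi\in\Pi$ and its characters $\psi_{v,i}$ are the $\psi_{\pi,v,i}$.

\begin{prop}\label{prop:global}
One has $\dim R=\dim V-r$. An element of $R$ which vanishes at all automorphic points is zero in $R_\fP$ for every minimal prime $\fP$.
\end{prop}

\begin{proof}
The characters $\psi_{v,i}$ make $R$ an algebra over $\Lambda=\cO[[\prod_{v\in\Sigma}(1+\varpi_v\cO_v)^n]]$. Put $e=nd+n^2|S|$, so that $\dim\Lambda[[z]]=1+e$. The ring $V$ is a complete local domain. So \eqref{eq:pres} and Proposition~\ref{prop:local}(a) give
\begin{equation}\label{eq:lower}
\dim R/\fP\ge\dim V-r\ge1+e
\end{equation}
for every minimal prime $\fP$ of $R$.

\emph{Finiteness.} We claim that $R$ is finite over $\Lambda[[z]]$. It suffices to show that every integral quotient $R'$ of $R/(\fm_\Lambda,z)$ is finite. Choose $L$ as in Theorem~\ref{thm:known}(c). At a place of $S$ not above $p$, the eigenvalues of inertia in any lift of $\rhobar$ to a domain are roots of unity of bounded order. So we may also assume that the inertia groups of $L$ at these places act unipotently in all such lifts.

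The $\Qbar_p$-points of the flat domain $R^\triangle$ are dense and triangular. Hence the restriction to $L$ of the universal lift over $R^\triangle$ factors through Geraghty's rings. This gives a homomorphism $R_L\to R'$. It kills $\fm_{\Lambda_L}$, because in $R'$ each $\psi_{v,i}$ agrees on inertia with its reduction, which is trivial over $L$. So its image is finite. Now $R'$ is finite over $R_S$ by Proposition~\ref{prop:local}(c), and $R_S$ is finite over the universal deformation ring of $\bar r|_{G_{L^+}}$ by \cite[Lemma~1.2.3]{BLGGT}. Therefore $R'$ is finite, which proves the claim.

It follows that both inequalities in \eqref{eq:lower} are equalities. It also follows that each $\Spec R/\fP$ is finite and surjective over an irreducible component of $\Spec\Lambda[[z]]$.

\emph{Density.} Call a $\Qbar_p$-point of $\Lambda[[z]]$ arithmetic if its characters agree near $1$ with $\prod_\tau\tau^{-h_{\tau,i}}$ for integers $h_{\tau,1}<\dots<h_{\tau,n}$. The set of such points is non-empty, is stable under twisting by characters of finite order, and imposes no condition on $z$. So it is Zariski dense. The points of $R/\fP$ above it are therefore dense in $\Spec R/\fP$.

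At such a point the Galois representation is ordinary of regular weight, by Proposition~\ref{prop:local}(b). It equals $\rho_\pi$ with $\pi\in\Pi$ by Theorem~\ref{thm:known}(a). The characters $\psi_{v,i}$ and $\psi_{\pi,v,i}$ coincide, since both list the constituents of $\rho_\pi|_{G_v}$ in order of increasing Hodge--Tate weights. Thus automorphic points are dense in $\Spec R/\fP$.

\emph{Generic reducedness.} It remains to see that $R_\fP$ is a field. Let $y$ be an automorphic point of $R/\fP$. Consider a tangent vector $R\to\Qbar_p[\epsilon]/(\epsilon^2)$ at $y$ which is constant on $\Lambda[[z]]$. It is triangular by Proposition~\ref{prop:local}(b), and its diagonal characters are constant on inertia. Its restriction to $G_v$ is thus a successive extension of de Rham representations whose Hodge--Tate weights increase strictly for each $\tau$. Such an extension is de Rham.

By Theorem~\ref{thm:known}(b), the tangent vector is constant on $R_S$, hence on $R^\square=R_S[[z]]$. The $\psi_{v,i}$ are then constant too, since they are distinct modulo $\epsilon$ and are subquotients of a constant representation. So the tangent vector is zero.

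The maximal ideal of $R_y$ is therefore generated by that of a regular local ring of $\Lambda[[z]][1/p]$, that is, by $e$ elements. On the other hand $\dim R_y\ge\dim R/\fP-1=e$. Hence $R_y$ is regular, and its localisation $R_\fP$ is a field.
\end{proof}

\subsection{Proof of the main theorem}

Put $Q=Q_0[[x]]$, and let $A$ be the ring \eqref{eq:A}, with $v$ running over $\Sigma_1$. The relations $f$ of \eqref{eq:pres} have images in $Q$, and $Q/(f)=R^\square\otimes_{R_p}Q_0$ is an $R_S$-algebra. Define a homomorphism of $R_S$-algebras
\[
\beta:H\longrightarrow A/(f)
\]
as follows. For $v\in\Sigma_1$, it sends $[u]$ to $1$ for $u\in\cO_v^\times$, and $X_v$ to $X_v$. For $v\notin\Sigma_1$, it sends $[u]$ to $\psi_{\pi_0,v,1}(u)$ and $X_v$ to $\psi_{\pi_0,v,1}(\varpi_v)$.

\begin{lemma}\label{lem:key}
The homomorphism $\beta$ factors through the surjection $H\to\T$ of \eqref{eq:H}.
\end{lemma}

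\begin{proof}
Let $h$ be in the kernel of $H\to\T$. We show that $\beta(h)$ vanishes in each factor $A_\alpha/(f)$ of $A/(f)$. Carry out the construction of \S\ref{ss:local} for this choice of $\alpha$, and put $W=W_0[[x]]$. We have a local homomorphism $V\to W$ of complete local domains, and a homomorphism $A_\alpha\to W$ given by $X_v\mapsto a_{v,1}$.

Let $H\to R$ be the homomorphism of $R_S$-algebras with $[u]\mapsto\psi_{v,1}(u)$ and $X_v\mapsto\psi_{v,1}(\varpi_v)$. By the definition of the $\theta_{v,1}$, the square
\[
\begin{array}{ccc}
H&\longrightarrow&R=V/(f)\\
\big\downarrow&&\big\downarrow\\
A_\alpha/(f)&\longrightarrow&W/(f)
\end{array}
\]
commutes. The image of $h$ in $R$ vanishes at every automorphic point, since the composite of $H\to R$ with such a point factors through $\T$.

Let $C$ be the $W$-algebra given by Theorem~\ref{thm:andre}. By Proposition~\ref{prop:global} and Lemma~\ref{lem:colon}, $h$ maps to zero in $C/(f)C$. As $W$ is a finite extension of $Q$, the algebra $C$ is big Cohen--Macaulay over $Q$. So $A_\alpha/(f)\to C/(f)C$ is injective by Proposition~\ref{prop:pure}, and the lemma follows.
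\end{proof}

We now prove Theorem~\ref{thm:main}. Let $\rho$ be the restriction to $G_F$ of the universal deformation, pushed forward to $\T'/J_v$. Theorem~\ref{thm:unr} gives $\Tr\big(\rho(\gamma)(\rho(\sigma)-1)\big)=0$ for all $\gamma\in G_F$ and $\sigma\in I_v$. Since $\rhobar$ is absolutely irreducible, the $\rho(\gamma)$ span the full matrix algebra. Hence
\begin{equation}\label{eq:inertia}
\rho(\sigma)=1\ \text{ in }\GL_n(\T'/J_v)\quad\text{for all }\sigma\in I_v .
\end{equation}

(a) If $J_v\ne\T'$, then the image of $R_S$ in $\T'/J_v$ is a non-zero quotient of the local ring $R_S$. So \eqref{eq:inertia} shows that $\rhobar$ is unramified at $v$.

Conversely, suppose that $\rhobar$ is unramified at $v$. Apply Lemma~\ref{lem:key} with $\Sigma_1=\{v\}$ and reduce modulo $\fm_Q$. We get a homomorphism $\T\to k[X_v]/(P_v)$ which maps $\T'$ onto $k$, the operators $\langle u\rangle_v$ to $1$, and $U_v$ to $X_v$. The elements $1,X_v,\dots,X_v^{n-1}$ are linearly independent over $k$. So $J_v$ maps to zero, and $J_v\ne\T'$.

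(b) The diamond operators are trivial in $\T^{(1)}$, so $R_S\to\T^{(1)}$ is surjective. By \eqref{eq:inertia} it factors through $R^\ur$. By Theorem~\ref{thm:unr} it extends to a surjection
\[
\eta:A^\ur=R^\ur[X_v,\ v\in\Sigma]/(P_v(X_v),\ v\in\Sigma)\longrightarrow\T/J\T .
\]

Apply Lemma~\ref{lem:key} with $\Sigma_1=\Sigma$. Here $Q/(f)=R^\ur[[z]]$ and $A/(f)=A^\ur[[z]]$, and $\beta$ takes values in $A^\ur$. We obtain a homomorphism of $R_S$-algebras $\T\to A^\ur$ which maps $\T'$ onto $R^\ur$, the diamond operators to $1$, and $U_v$ to $X_v$. The monomials of degree less than $n$ in each $X_v$ form a basis of $A^\ur$ over $R^\ur$. Hence $J$ maps to zero. The induced maps $\T^{(1)}\to R^\ur$ and $\T/J\T\to A^\ur$ are left inverse to the surjections $R^\ur\to\T^{(1)}$ and $\eta$, so both surjections are isomorphisms. \qed

\begin{rem}
Here are examples with $n\ge3$. Take an eigenform of weight $1$ over $\overline\F_p$ for $\GL_2/\Q$, of level $N$ prime to $p$, with Galois representation $\bar\sigma$. Let $F$ be an imaginary quadratic field in which the primes dividing $Np$ split. For $n$ odd, put $\rhobar=(\mathrm{Sym}^{n-1}\bar\sigma\otimes\det\bar\sigma^{(1-n)/2})|_{G_F}$. The eigenform is congruent to an ordinary newform of higher weight. So by \cite{NT}, the theorem applies as soon as $p\ge2(n+1)$ and $\rhobar|_{G_{F(\zeta_p)}}$ is absolutely irreducible.

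Buzzard's non-liftable form of level $82$, with projective image $\PGL_2(\F_{199})$ \cite{Buz}, gives an example for every odd $n$ with $3\le n\le97$. An icosahedral form gives examples with $n=3$ and $n=5$. In these $\rhobar$ is trivial at $p$ whenever $p$ splits completely in the $A_5$-extension.
\end{rem}

\end{document}
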